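\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{problemA}{\textbf{Problem A}}
\newtheorem*{problemAm}{\textbf{Problem A in $m$ variables}}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{remark}{\textbf{Remark}}

\def\a{\alpha}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\QQ{\overline{\Q}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[MAHLER'S PROBLEM A]{ON TRANSCENDENTAL FUNCTIONS WITH BOUNDED INTEGER COEFFICIENTS: MAHLER'S PROBLEM A IN ONE AND IN SEVERAL VARIABLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11J81, Secondary 30B10, 32A05}
\keywords{Mahler problem, transcendental function, exceptional set, bounded coefficients}

\begin{abstract}
In 1976, Mahler asked whether a transcendental power series with bounded integer coefficients can be algebraic at every algebraic point of the unit disc. We show that in two or more variables the answer is yes, even with coefficients $0$ and $1$. In fact, off the coordinate axes, the exceptional set can be any set of algebraic points closed under complex conjugation. In one variable the answer is yes if the coefficients are allowed to be roots of unity. For Mahler's original question we prove a uniform upper bound for the set of algebraic points with algebraic values of bounded degree and height. It gives a negative answer unless these degrees or heights grow rapidly.
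\end{abstract}

\maketitle

\section{Introduction}

An analytic function $f$ of $z=(z_1,\ldots,z_m)$ is \textit{transcendental} when no nonzero complex polynomial $P$ makes $P(z,f(z))$ vanish identically. Let $\QQ$ be the field of algebraic numbers, $B(0,1)$ the open unit disc and $\Delta=B(0,1)^m$. The \textit{exceptional set} of a function analytic in $\Delta$ is
\[
S_f=\{\a\in\QQ^m\cap\Delta\ :\ f(\a)\in\QQ\}.
\]

For the classical functions this set tends to be small: the only exceptional point of $e^z$ is $0$. Transcendence alone, however, does not restrict it. St\"ackel \cite{St} showed in 1895 that a transcendental entire function can send a given countable set into a given dense set (see \cite{HMM} for a version with derivatives). It is then natural to ask which conditions on the Taylor coefficients force at least one transcendental value.

This is the subject of the first of the three problems in Mahler's book \cite[Chap.~3]{MaB}. The other two, Problems B and C, were solved in \cite{MMB} and \cite{MR}.

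\begin{problemA}
Is there a transcendental power series $f$ with bounded integer coefficients such that $f(\QQ\cap B(0,1))\subseteq\QQ$?
\end{problemA}

Mahler expected a negative answer, and there is a good reason for this. Suppose that $f=\sum a_nz^n$ is a solution, with $|a_n|\le A\in\Z$. For any integer $b\ge 2A+2$, the number $\sum_{n\ge1}(a_n+A)b^{-n}$ would be an irrational algebraic number whose expansion in base $b$ misses a digit. This would contradict Borel's normality conjecture \cite{Bo}.

Without boundedness there is no obstruction. After the work of Mahler \cite{Ma65} on lacunary series, Marques and Moreira \cite{MM} realized every subset of $\QQ\cap B(0,1)$ that contains $0$ and is closed under complex conjugation as the exceptional set of a transcendental series with integer coefficients. Lelis, De Paula Miranda and Moreira \cite{LMM} extended this to several variables. Several relaxations of Problem A are also known to have solutions. The coefficients can be bounded outside a set of density zero (Francisco and Marques \cite{FM}). The nonzero ones can be of the form $\pm2^a3^b$ (Marques and Moreira, see the account in \cite{Mar}), or algebraic numbers whose moduli are powers of a given algebraic $\lambda>1$ (Marques \cite{Mar}). None of these constructions gives bounded coefficients, in any number of variables. So we consider the following question.

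\begin{problemAm}
Is there a transcendental $f\in\Z[[z_1,\ldots,z_m]]$ with bounded coefficients such that $f(\QQ^m\cap\Delta)\subseteq\QQ$?
\end{problemAm}

For every $m\ge2$, the answer turns out to be the opposite of the one expected for $m=1$. The smallest possible alphabet is enough, and Problem C can be solved at the same time.

\begin{theorem}\label{t1}
Let $m\ge2$. Let $S\subseteq\QQ^m\cap\Delta$ be closed under complex conjugation and contain the algebraic points of $\Delta$ on the coordinate axes. Then $S=S_f$ for uncountably many transcendental power series $f$ with coefficients in $\{0,1\}$. In particular, Problem A in $m$ variables has an affirmative answer.
\end{theorem}

We deduce this from a version of St\"ackel's theorem for such series. Put $K_\a=\R$ if $\a\in\R^m$, and $K_\a=\C$ otherwise.

\begin{theorem}\label{t2}
Let $m\ge2$ and let $\Sigma\subseteq\Delta$ be a countable set which avoids the coordinate axes and contains no two distinct complex conjugate points. For $\a\in\Sigma$ and $s\in\Z_{\ge0}^m$, let $T_{\a,s}$ be a dense subset of $K_\a$. Then there are uncountably many transcendental power series $f$ with coefficients in $\{0,1\}$ which vanish on the axes and satisfy $\partial^sf(\a)\in T_{\a,s}$ for all $\a$ and $s$.
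\end{theorem}

In one variable, the same freedom appears if rational integers are replaced by algebraic integers, even when all their conjugates are required to have modulus $1$. This removes the unbounded moduli from the construction in \cite{Mar}.

\begin{theorem}\label{t3}
Let $\Sigma\subseteq B(0,1)\setminus\{0\}$ be countable and, for $\a\in\Sigma$ and $s\ge0$, let $T_{\a,s}$ be dense in $\C$. Then there are uncountably many transcendental series $f(z)=\sum\zeta_nz^n$, with every $\zeta_n$ a root of unity, such that $f^{(s)}(\a)\in T_{\a,s}$ for all $\a$ and $s$. In particular, every subset of $\QQ\cap B(0,1)$ containing $0$ is the exceptional set of such a series.
\end{theorem}

We do not settle Problem A in its original form, with one variable and rational integers. For that case we prove the following inequality, which supports Mahler's expectation. Here $h$ denotes the absolute logarithmic height.

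\begin{theorem}\label{t4}
Let $A,d,\theta,N\ge1$ and let $f\in\Z[[z]]$ be transcendental, with coefficients of absolute value at most $A$. Let $E$ be the set of nonzero $\a\in S_f$ such that
\[
[\Q(\a,f(\a)):\Q]\le d,\qquad \max\{1,h(\a)\}\le\theta\log\frac1{|\a|},\qquad h(f(\a))\le N.
\]
Then
\[
\sum_{\a\in E}\log\frac1{|\a|}\le10^6(d\theta)^2\log(2Ad\theta N).
\]
\end{theorem}

\begin{corollary}\label{c1}
Let $f$ and $A$ be as in Theorem \ref{t4}.
\begin{itemize}
\item[(i)] Suppose that $f(1/b)$ is algebraic for every integer $b\ge2$. If these numbers have bounded degree, then $h(f(1/b))\ge(b!)^c$ for some $c>0$ and infinitely many $b$. In any case, they cannot have both degree $O(b^{1/4})$ and logarithmic height $\exp(O(b^{1/2}))$.
\item[(ii)] Let $0<\rho<1$. For all $d,N\ge1$, the number of $\a\in S_f$ with $|\a|\le\rho$, $[\Q(\a,f(\a)):\Q]\le d$ and $h(\a),h(f(\a))\le N$ is at most $Cd^2N^2\log(2dN)$, where $C$ depends only on $A$ and $\rho$.
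\end{itemize}
\end{corollary}

For an arbitrary transcendental function, Surroca \cite{Su} bounded the number in (ii) by $O(d^3N^2)$ along a sequence of values of $N$, and she showed that no bound polynomial in $N$ holds for all $N$. Comte and Yomdin \cite{CY} obtained polynomial bounds for the rational points of special families, such as random series and certain lacunary series. Part (ii) holds at every height and for every transcendental series with bounded integer coefficients. Boundedness cannot be weakened to any growth condition (Remark \ref{r2}).

The main step towards Theorem \ref{t2} is to approximate any finite jet by Laurent polynomials with coefficients $\pm1$ in which no exponent of $z_2$ is repeated. For this we multiply annihilating factors at separated scales, a device also used in \cite{Mar}. The resulting polynomials serve as digits in a radix expansion, in the spirit of \cite[Lemma 3]{MM}. The proof of Theorem \ref{t4} follows the scheme of the proof of the Mahler--Manin conjecture \cite{BDGP}. Since $f$ satisfies no functional equation, the order of the auxiliary function has to be controlled in another way, and we do it with a quantitative form of Fatou's theorem that algebraic series with bounded integer coefficients are rational.

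\section{Key lemmas}

In the first three lemmas, $m\ge2$ and $r\ge0$ are integers, and $\Omega\subseteq\Delta$ is a nonempty finite set with no two distinct complex conjugate points. Consider the finite-dimensional real algebra
\[
V=\prod_{\a\in\Omega}K_\a[w_1,\ldots,w_m]/(w_1,\ldots,w_m)^{r+1}.
\]
Let $g$ be a Laurent polynomial or a power series, with real coefficients and analytic near $\Omega$. Its \textit{jet} $J(g)\in V$ is the family of its Taylor polynomials of order $r$ at the points of $\Omega$. The map $J$ respects sums and products. Moreover,
\begin{equation}\label{onto}
J(\R[z_1,\ldots,z_m])=V.
\end{equation}
To see this, interpolate the given data on $\Omega$ and the conjugate data on $\overline\Omega$ by a complex polynomial, and take the real parts of its coefficients. We put
\[
\|g\|_\a=\sum_{|s|\le r}\frac{|\partial^sg(\a)|}{s!},\qquad \|J(g)\|=\max_{\a\in\Omega}\|g\|_\a .
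\]
Both are submultiplicative, and the second is a norm on $V$.

The \textit{level} of a monomial is its exponent in $z_2$. A \textit{simple polynomial} is a finite sum of terms $\pm z_1^{\nu_1}\cdots z_m^{\nu_m}$ of pairwise distinct levels, where $\nu_1\in\Z$ and $\nu_2,\ldots,\nu_m\ge0$. Note that $\nu_1$ may be negative.

\begin{lemma}\label{l1}
Suppose that $\a_1\a_2\ne0$ for all $\a=(\a_1,\ldots,\a_m)\in\Omega$. For every integer $M\ge1$ and every $\epsilon>0$, there is a simple polynomial $P$, with all levels at least $M$, such that $\|J(1-P)\|<\epsilon$.
\end{lemma}

\begin{proof}
Define $\tau(\a)>0$ by $|\a_2|=|\a_1|^{\tau(\a)}$, and let $\tau_1>\cdots>\tau_p$ be the values taken on $\Omega$. Let $\tau$ be one of them. If $k\neq0$ and $e$ are integers with $|e-k\tau|<1$, then
\begin{equation}\label{mon}
\|z_1^{-e}z_2^k\|_\a\le C_0|k|^r|\a_1|^{k(\tau(\a)-\tau)}\qquad(\a\in\Omega),
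\end{equation}
where $C_0$ depends only on $\Omega$ and $r$.

We claim that there is $C_1=C_1(\Omega,r)\ge1$ with the following property. For every integer $L\ge1$ and every $\eta>0$, there is a simple polynomial $R$, whose levels are multiples of $L$ and whose term of level $0$ is $1$, such that
\begin{equation}\label{claim}
\|R\|_\a<\eta\ \text{ if }\tau(\a)=\tau,\qquad \|R\|_\a\le C_1\ \text{ if }\tau(\a)>\tau.
\end{equation}

Put $u_j=z_1^{-\lfloor jL\tau\rfloor}z_2^{jL}$ for $1\le j\le n$. In this paragraph the implied constants do not depend on $n$, and we look only at the points with $\tau(\a)=\tau$. By \eqref{mon}, the $2^n$ subset sums of the $u_j$ have jets of norm $O(n^{r+1})$ at these points. These jets lie in a real space of dimension at most $\kappa=\dim V$, so by the box principle two of them differ by $O(n^{r+1}2^{-n/\kappa})$. The difference of the two subset sums is a nonzero sum $\sum\epsilon_ju_j$ with $\epsilon_j\in\{0,\pm1\}$. Let $i$ be the first index with $\epsilon_i\ne0$, and set
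\[
R=\epsilon_iu_i^{-1}\sum_j\epsilon_ju_j .
\]
Applying \eqref{mon} to $u_i^{-1}$, we get $\|R\|_\a=O(n^{2r+1}2^{-n/\kappa})$, which is less than $\eta$ for large $n$.

For $j>i$, the monomial $u_j/u_i$ has the form required in \eqref{mon}, with $k=(j-i)L$. Hence, when $\tau(\a)>\tau$,
\[
\|R\|_\a\le1+C_0\sum_{k\ge1}k^r|\a_1|^{k(\tau(\a)-\tau)}.
\]
The right-hand side is finite and independent of $L$ and $n$. This proves the claim.

Now choose $R_1,\ldots,R_p$ successively. For $R_l$, apply the claim with $\tau=\tau_l$, with $L\ge M$ larger than every level of $R_1\cdots R_{l-1}$, and with $\eta$ so small that
\[
\eta\,C_1^p\,\|J(R_1\cdots R_{l-1})\|<\epsilon .
\]
By the choice of $L$, no level is repeated when $R_1\cdots R_p$ is expanded. Its term of level $0$ is $1$, and its other levels are at least $M$. If $\tau(\a)=\tau_l$, then $\|R_j\|_\a\le C_1$ for all $j>l$ by \eqref{claim}, and so $\|R_1\cdots R_p\|_\a<\epsilon$. We take $P=1-R_1\cdots R_p$.
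\end{proof}

\begin{lemma}\label{l2}
Under the hypothesis of Lemma \ref{l1}, for every $M\geq1$ the jets of the simple polynomials with all levels at least $M$ are dense in $V$.
\end{lemma}

\begin{proof}
Let $G_M$ be the closure of this set of jets, and let $G=\bigcap_MG_M$. The set $G$ is closed and $G=-G$. It is stable under addition, because we can approximate one summand first and then approximate the other using only higher levels. Multiplication by a variable preserves simple polynomials and does not lower their levels, so $J(z_i)G\subseteq G$ for all $i$. Since $1\in G$ by Lemma \ref{l1}, it follows that $G\supseteq J(\Z[z_1,\ldots,z_m])$.

By \eqref{onto}, the group $G$ therefore contains a basis of $V$. So every point of $V$ is within some fixed distance $c$ of $G$. The element $x=J(z_1)$ is invertible, $x^nG\subseteq G$ and $\|x^n\|\to0$. Given $v\in V$, approximate $x^{-n}v$ within $c$ and multiply by $x^n$. This shows that $v$ is within $c\|x^n\|$ of $G$ for every $n$. Thus $G=V$.
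\end{proof}

For integers $1\le M\le M'$, let $\F[M,M']$ be the set of series $\sum c_\nu z^\nu$ with $c_\nu\in\{0,1\}$ such that $c_\nu=0$ unless the second largest entry of $\nu$, counted with multiplicity, lies in $[M,M']$. These series converge in $\Delta$ and vanish on the axes. As $M\to\infty$ they tend to $0$, uniformly on compact sets and uniformly in $M'$. By disjointness of supports,
\begin{equation}\label{sum}
\F[M_1,M_2]+\F[M_3,M_4]\subseteq\F[M_1,M_4]\qquad\text{if }M_2<M_3 .
\end{equation}
The next lemma has no analogue in one variable, where the values at $1/3$ of the series with coefficients $0$ and $1$ form a Cantor set.

\begin{lemma}\label{l3}
Suppose that $\Omega$ avoids the coordinate axes. For every $M\ge1$, there is $M'$ such that $J(\F[M,M'])$ has nonempty interior in $V$.
\end{lemma}

\begin{proof}
We may assume that $M>r$. Suppose first that $\a_1\a_2\ne0$ on $\Omega$. Let $x=J(z_1)$, let $\mathcal B$ be the closed unit ball of $V$, and choose $\eta>0$ with $2\eta\mathcal B\subseteq x\mathcal B$. Cover $\mathcal B$ by balls of radius $\eta$ with centers $v_1,\ldots,v_k$. By Lemma \ref{l2}, we can choose successively simple polynomials $P_1,\ldots,P_k$ with $\|J(P_l)-v_l\|<\eta$, in such a way that all levels are at least $M$ and no level occurs in two of them. Then
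\[
\mathcal B\subseteq\bigcup_{l=1}^k\big(J(P_l)+x\mathcal B\big).
\]
Iterating, and using $\|x^n\|\to0$, we can write each $v\in\mathcal B$ as $v=\sum_{n\ge0}x^nJ(P_{l_n})$.

Fix $e\geq0$ such that all exponents of $z_1$ in $z_1^eP_1,\ldots,z_1^eP_k$ are at least $M$. Let $U$ be the sum of the monomials which appear with sign $-1$ in $P_1,\ldots,P_k$. Define
\[
g_v=\frac{z_1^eU}{1-z_1}+z_1^e\sum_{n\ge0}z_1^nP_{l_n}.
\]
A term $+u$ of $P_l$ contributes $z_1^eu\sum_{n:\,l_n=l}z_1^n$ to $g_v$, and a term $-u$ contributes $z_1^eu\sum_{n:\,l_n\ne l}z_1^n$. Different terms have different levels, so all coefficients of $g_v$ are $0$ or $1$. Its exponents satisfy $\nu_1,\nu_2\ge M$ and $\nu_2,\ldots,\nu_m\le M'$, for some $M'$ independent of $v$. Hence $g_v\in\F[M,M']$. The jets
\[
J(g_v)=J\left(\frac{z_1^eU}{1-z_1}\right)+x^ev\qquad(v\in\mathcal B)
\]
form a set with nonempty interior. Note also that each $g_v$ is divisible by $(z_1z_2)^{r+1}$.

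In general, let $\Omega_{ij}=\{\a\in\Omega:\a_i\a_j\ne0\}$ for $i<j$, and let $V_{ij}\subseteq V$ be the subspace of jets which vanish outside $\Omega_{ij}$. The sets $\Omega_{ij}$ cover $\Omega$, so $V=\sum V_{ij}$. Apply the first case to each nonempty $\Omega_{ij}$, with $z_i,z_j$ in place of $z_1,z_2$, using pairwise disjoint intervals $[M_{ij},M'_{ij}]\subseteq[M,\infty)$. The series obtained are divisible by $(z_iz_j)^{r+1}$, so their jets lie in $V_{ij}$. Thus $J(\F[M_{ij},M'_{ij}])$ contains a nonempty open subset of $V_{ij}$. The sum of these subsets is open in $V$, because the linear surjection $\bigoplus V_{ij}\to V$ is an open map. We conclude by \eqref{sum}.
\end{proof}

As in \cite{MM} and \cite{LMM}, the transcendence of our functions will come from counting.

\begin{lemma}\label{l4}
Only countably many series in $\QQ[[z_1,\ldots,z_m]]$ are algebraic over $\C(z_1,\ldots,z_m)$.
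\end{lemma}

\begin{proof}
The identity $P(z,f)=0$ is a linear system over $\QQ$ in the coefficients of $P$. So it has a nonzero solution over $\QQ$ whenever it has one over $\C$. There are countably many polynomials over $\QQ$, and each nonzero one has finitely many roots in the integral domain $\QQ[[z_1,\ldots,z_m]]$.
\end{proof}

The remaining lemmas concern one variable. We write $\ord$ for the order of vanishing at $0$, and $L(P)$ for the length of $P$, that is, the sum of the moduli of its coefficients. We use two classical facts.

\textit{Siegel's lemma} \cite[Lemma 2.9.1]{BG}. A system of $k\ge 1$ homogeneous linear equations in $u\ge2k$ unknowns, with integer coefficients bounded by $B\ge1$, has a nonzero integer solution with entries bounded by $uB$. The sum of their moduli is then at most $u^2B$.

\textit{Liouville's inequality} \cite[Proposition 3.14]{Wa}. If $P\in\Z[X,Y]$, $[\Q(\a,\beta):\Q]\le d$ and $P(\a,\beta)\ne0$, then
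\[
\log|P(\a,\beta)|\ge-(d-1)\log L(P)-d\big(h(\a)\deg_XP+h(\beta)\deg_YP\big).
\]

\begin{lemma}\label{l5}
Keep the notation of Theorem \ref{t4}, and put $\rho_0=e^{-1/(2\theta)}$. Let $P\in\Z[X,Y]$ be nonzero, and write $P(z,f(z))=z^MG(z)$ with $G(0)\ne0$. Suppose that $L(P)\le K$, that $|G(z)|\le K$ for $|z|\le\rho_0$, and that
\begin{equation}\label{big}
M>d\theta\,(\log K+\deg_XP+N\deg_YP).
\end{equation}
Then $\sum_{\a\in E}\log(1/|\a|)\le2\log K$.
\end{lemma}

\begin{proof}
Let $\a\in E$ and $\ell=\log(1/|\a|)$. We have $1\le\theta\ell$ and $h(\a)\le\theta\ell$. In particular $\log(\rho_0/|\a|)\ge\ell/2>0$, and so $\log|P(\a,f(\a))|\le-M\ell+\log K$. If $P(\a,f(\a))\ne0$, Liouville's inequality gives
\[
M\ell\le d\big(\log K+h(\a)\deg_XP+N\deg_YP\big)\le d\theta\ell\,(\log K+\deg_XP+N\deg_YP),
\]
contrary to \eqref{big}. So $G$ vanishes on $E$. Since $G(0)$ is a nonzero integer, Jensen's formula gives $\sum_{\a\in E}\log(\rho_0/|\a|)\le\log K$, and the lemma follows.
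\end{proof}

The last lemma says that a series with bounded integer coefficients which is very close to an algebraic function is close to a rational one. Its final step, which passes from a recurrence with polynomial coefficients to its leading part, is familiar from the study of $D$-finite series with finitely many coefficient values (see \cite{PS,BC}).

\begin{lemma}\label{l6}
Let $f=\sum a_nz^n\in\Z[[z]]$ with $|a_n|\le A$, where $A\ge1$. Let $D\ge1$ and $T\ge100AD^2$ be integers, and put $B=T^{15D}$. Suppose that $\ord P(z,f)\ge T^{33D}$ for some nonzero $P\in\Q[X,Y]$ with $\deg_XP\le T$ and $\deg_YP\le D$. Then there is a nonzero $Q\in\Z[z]$, with $\deg Q\le B$ and $L(Q)\le B/A$, such that the coefficient of $z^n$ in $Qf$ vanishes for $B<n<B^2$.
\end{lemma}

\begin{proof}
The polynomial $P$ has at most $2T$ irreducible factors. Replacing it by one of them, we may assume that $P$ is irreducible and that $\ord P(z,f)\ge M:=T^{33D-2}$. As $M>T$, the variable $Y$ occurs in $P$. If $R\in\Q[X,Y]$ is not divisible by $P$, then their resultant with respect to $Y$ is a nonzero element of $\Q[X]$ in the ideal $(P,R)$. Bounding its degree, we get
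\begin{equation}\label{res}
\min\{M,\ord R(z,f)\}\le D\deg_XR+T\deg_YR .
\end{equation}
In particular, $W=P_Y(z,f)$ has order at most $2DT$, where subscripts $X$ and $Y$ denote partial derivatives.

Let $\delta=z\,d/dz$ and $\mathcal D=X(P_Y\partial_X-P_X\partial_Y)$. Since $\delta$ does not lower orders, for every polynomial $R$ we have
\[
(\mathcal DR)(z,f)=W\delta\big(R(z,f)\big)-R_Y(z,f)\,\delta\big(P(z,f)\big)\equiv W\delta\big(R(z,f)\big)\pmod{z^M}.
\]
Define $R_0=Y$ and $R_{j+1}=P_Y\,\mathcal DR_j-2jR_j\,\mathcal DP_Y$. By induction, applying $W^2\delta$ at each step, we obtain
\begin{equation}\label{der}
W^{2j}\delta^jf\equiv R_j(z,f)\pmod{z^M},
\end{equation}
with $\deg_XR_j\le2jT$ and $\deg_YR_j\le2j(D-1)+1$.

Put $k=4D$ and $U=4kT$. We look for $Q_0,\ldots,Q_k\in\Z[z]$, of degree less than $U$ and not all zero, such that $\psi=\sum_jQ_j\,\delta^jf$ has order at least $2DU$. This is a system of $2DU$ equations in $(k+1)U$ unknowns, and $4DU\le(k+1)U\le T^2$. Its coefficients are bounded by $A(2DU)^k\le T^{8D+1}$. Siegel's lemma gives a solution with $\sum_jL(Q_j)\le T^{8D+5}$.

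Let $R=\sum_jQ_j(X)P_Y^{2(k-j)}R_j$. By \eqref{der}, $W^{2k}\psi\equiv R(z,f)\pmod{z^M}$. So the left-hand side of \eqref{res} is at least $2DU$, while
\[
D\deg_XR+T\deg_YR<D(U+2kT)+2kDT=2DU.
\]
Therefore $P$ divides $R$, and it follows that
\[
\ord\psi\ge M-2k\ord W\ge M-T^2\ge B^2.
\]

Let $j$ be the largest index with $Q_j\ne0$. Put $Q=Q_j$ and $Qf=\sum b_nz^n$. The bounds for $\deg Q$ and $L(Q)$ hold. Write $Q_l=\sum_iq_{l,i}z^i$. For $B<n<B^2$, the vanishing of the coefficient of $z^n$ in $\psi$ reads
\[
\sum_{l\le j}\ \sum_{i<U}q_{l,i}\,(n-i)^la_{n-i}=0 .
\]
Here $|(n-i)^j-n^j|\le kUn^{j-1}$, and $(n-i)^l\le n^{j-1}$ for $l<j$. Hence
\[
n^j|b_n|\le AkU\,T^{8D+5}n^{j-1}\le T^{8D+7}n^{j-1}\le Bn^{j-1}.
\]
So the integer $b_n$ satisfies $|b_n|\le B/n<1$, and it is zero.
\end{proof}

\section{The proofs of the theorems}

\subsection*{Proof of Theorem \ref{t2}}
Adding real points if necessary, we may write $\Sigma=\{\a^{(1)},\a^{(2)},\ldots\}$, with infinitely many distinct points. Let $J_k$ and $V_k$ be the jet map and the space attached to $\Omega=\{\a^{(1)},\ldots,\a^{(k)}\}$ and $r=k$. Let $\pi:V_{k+1}\to V_k$ be the natural projection. Call a jet \textit{admissible} if each derivative that it prescribes lies in the corresponding set $T_{\a,s}$. We construct integers $M_k$ and admissible jets $v_k\in V_k$ such that
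\[
v_k\text{ is an interior point of }J_k(\F[1,M_k])\qquad\text{and}\qquad\pi(v_{k+1})=v_k .
\]
Lemma \ref{l3} and the density of the sets $T_{\a,s}$ provide $M_1$ and $v_1$.

Suppose that $M_k$ and $v_k$ have been chosen. Take $M>M_k$ so large that
\[
v_k-J_k(g)\in J_k(\F[1,M_k])\qquad\text{for all }M'\geq M\text{ and all }g\in\F[M,M'].
\]
By Lemma \ref{l3}, for some $M_{k+1}$ the set $J_{k+1}(\F[M,M_{k+1}])$ contains a nonempty open set $\mathcal U$. Pick $u\in\mathcal U$, and then $g_0\in\F[1,M_k]$ with $J_k(g_0)=v_k-\pi(u)$. By \eqref{sum}, the open set $J_{k+1}(g_0)+\mathcal U$ is contained in $J_{k+1}(\F[1,M_{k+1}])$. It meets the fiber $\pi^{-1}(v_k)$, at the point $J_{k+1}(g_0)+u$. Admissible jets are dense in this fiber, so we can choose $v_{k+1}$ in the intersection. We can even do so in two ways which prescribe different values at $\a^{(k+1)}$.

Now take $f_k\in\F[1,M_k]$ with $J_k(f_k)=v_k$. Since the coefficients are $0$ or $1$, a subsequence converges coefficientwise to a series $f$ with coefficients $0$ or $1$. The convergence is uniform on compact subsets of $\Delta$. So $f$ vanishes on the axes and, as $J_k(f_l)=v_k$ for $l\ge k$, we have $J_k(f)=v_k$ for every $k$. Thus $\partial^sf(\a)\in T_{\a,s}$ for all $\a$ and $s$.

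The two choices at each step produce continuum many functions, whose restrictions to $\Sigma$ are pairwise distinct. By Lemma \ref{l4}, all but countably many of them are transcendental. \qed

\subsection*{Proof of Theorem \ref{t1}}
Let $\Sigma$ contain one point from each set $\{\a,\overline\a\}$ of algebraic points of $\Delta$ off the axes. Apply Theorem \ref{t2} with $T_{\a,s}=K_\a\cap\Q(i)$ if $\a\in S$, and $T_{\a,s}=K_\a\setminus\QQ$ otherwise. The resulting functions vanish on the axes and satisfy $f(\overline\a)=\overline{f(\a)}$. Hence $S_f=S$. \qed

\subsection*{Proof of Theorem \ref{t3}}
We may assume that $\Sigma\ne\emptyset$. List the functionals $g\mapsto g^{(s)}(\a)$ as $\ell_1,\ell_2,\ldots$, with target sets $T_1,T_2,\ldots$, and put $\Lambda_k=(\ell_1,\ldots,\ell_k)$. Since $0\notin\Sigma$, Hermite interpolation shows that for every $n_0$ the vectors $\Lambda_k(z^n)$, $n\ge n_0$, span $\C^k$ over $\C$. So, given a proper real subspace of $\C^k$, there are arbitrarily large $n$ for which $\Lambda_k(z^n)$ or $i\Lambda_k(z^n)$ lies outside it. We can therefore choose finite sets $I_1,I_2,\ldots$ of indices, with $\max I_k<\min I_{k+1}$, and numbers $c_n\in\{1,i\}$ for $n\geq0$, such that the vectors $c_n\Lambda_k(z^n)$, $n\in I_k$, span $\C^k$ over $\R$ for each $k$.

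Start with $f_0=\sum c_nz^n$. Suppose that $f_k=\sum\gamma_nz^n$ has the following properties: $|\gamma_n|=1$ for all $n$; $\gamma_n=c_n$ for all large $n$; $\gamma_n$ is a root of unity for $n<k$; and $\ell_j(f_k)\in T_j$ for $j\le k$. Choose $l>k$ such that $n>k$ and $\gamma_n=c_n$ for all $n\in I_l$. For real parameters $t=(t_n)$, indexed by $n\in\{k\}\cup I_l$, let $f_{k,t}$ be obtained from $f_k$ by replacing $\gamma_n$ with $\gamma_ne^{it_n}$. By the choice of $I_l$, the map
\[
t\longmapsto\big(t_k,\Lambda_{k+1}(f_{k,t})\big)\in\R\times\C^{k+1}
\]
has surjective differential at $t=0$. Its image thus contains a neighborhood of $(0,\Lambda_{k+1}(f_k))$. Hence we can choose $f_{k+1}=f_{k,t}$ so that $\gamma_ke^{it_k}$ is a root of unity, $\Lambda_k(f_{k+1})=\Lambda_k(f_k)$ and $\ell_{k+1}(f_{k+1})\in T_{k+1}$. There are at least two possibilities for the last value.

Each coefficient is eventually constant and equal to a root of unity. So $f_k$ converges, uniformly on compact subsets of $B(0,1)$, to a series with the required coefficients and values. We get continuum many such series, and Lemma \ref{l4} applies. The last assertion follows on taking $\Sigma=\QQ\cap B(0,1)\setminus\{0\}$ and each $T_{\a,s}$ equal to $\QQ$ or to $\C\setminus\QQ$. \qed

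\subsection*{Proof of Theorem \ref{t4}}
Let $D=\lceil8d\theta\rceil$, let $T$ be the least even integer with $T\ge100AD^4N$, and put $M_0=TD/2$. We look for a nonzero $P\in\Z[X,Y]$ with $\deg_XP<T$, $\deg_YP<D$ and $\ord P(z,f)\ge M_0$. There are $M_0$ equations in $2M_0$ unknowns, with coefficients bounded by $(AM_0)^{D-1}$. Siegel's lemma gives a solution with
\[
L(P)\le4M_0^2(AM_0)^{D-1}\le M_0^{3D}.
\]
Since $f$ is transcendental, $P(z,f)=z^MG$ with $G(0)\ne0$ and $M\ge M_0\ge T$. Note that $\rho_0\le1-1/(4\theta)$, in the notation of Lemma \ref{l5}.

Suppose first that $M<T^{33D}$. On the circle $|z|=1-1/M$, we have $|f(z)|\le AM$ and $|z|^{-M}\le4$. So
\[
|G(z)|\le4M^{3D}(AM)^{D-1}\le K:=M^{5D}.
\]
As $M\ge4\theta$, the same bound holds for $|z|\le\rho_0$. Using $\log M\le\sqrt M$ and $M\ge100D^4N$, we get
\[
d\theta\,(\log K+T+ND)\le\frac D8\,(5D\log M+T+ND)\le\frac M{16}+\frac M4+\frac M8<M .
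\]
By Lemma \ref{l5}, the sum over $E$ is at most $10D\log M\le330D^2\log T$.

Suppose now that $M\ge T^{33D}$. Let $B$ and $Q$ be given by Lemma \ref{l6}, let $R$ be the sum of the terms of degree at most $B$ in $Qf$, and put $P_1=Q(X)Y-R(X)$. Then $P_1(z,f)=z^{M_1}G_1$ with $G_1(0)\ne0$ and $M_1\ge B^2$. All coefficients of $Qf$ are bounded by $B$. Hence $L(P_1)\le B^3$, and $|G_1(z)|\le4\theta B\le B^3$ for $|z|\le\rho_0$, however large $M_1$ may be. Also,
\[
d\theta\,(3\log B+B+N)\le DB<M_1 .
\]
Lemma \ref{l5}, applied to $P_1$ with $K=B^3$, bounds the sum by $6\log B=90D\log T$.

Finally, $D\le9d\theta$ and $T\le102\cdot9^4A(d\theta)^4N\le(2Ad\theta N)^{20}$. Since $330\cdot81\cdot20<10^6$, the theorem holds in both cases. \qed

\subsection*{Proof of Corollary \ref{c1}}
For (i), let $d_X$ be the largest degree of the numbers $f(1/b)$ with $2\le b\le X$, and let $N_X$ be the maximum of $1$ and their heights. Theorem \ref{t4} with $\theta=2$ gives
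\[
\log X!\le4\cdot10^6\,d_X^2\log(4Ad_XN_X).
\]
If $d_X$ is bounded, then $N_X\ge(X!)^c$ for some $c>0$ and all large $X$. This gives the first assertion. Under the two bounds in the second assertion, the right-hand side would be $O(X)$, which is impossible.

For (ii), take $\theta=\max\{1,N/\log(1/\rho)\}$. Every nonzero point to be counted lies in $E$ and contributes at least $\log(1/\rho)$ to the sum. \qed

\begin{remark}
For $m\ge2$, the exceptional sets of transcendental series with bounded integer coefficients are exactly the sets $S\subseteq\QQ^m\cap\Delta$ that are closed under complex conjugation and whose trace on each axis is the exceptional set of a one-variable series $f_i$ with bounded integer coefficients (possibly rational). These conditions are clearly necessary. Conversely, add to $\sum f_i(z_i)$ a series given by Theorem \ref{t2}, with the target sets from the proof of Theorem \ref{t1} translated by $-\sum f_i(\a_i)$, and use Lemma \ref{l4}.
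\end{remark}

\begin{remark}\label{r2}
Theorem \ref{t4} fails, for any value of the constant, if boundedness is replaced by $|a_n|\le\varphi(n)$, where $\varphi$ is any positive function tending to infinity. We may assume that $\varphi(n)\le n+1$. In the manner of the examples in \cite{Ma65} and \cite{Su}, take
\[
f(z)=\sum_{k\ge1}z^{n_k}\prod_{b=2}^{X_k}(1-bz),
\]
choosing $X_1,n_1,X_2,n_2,\ldots$ in this order, each sufficiently large. Then $|a_n|\le\varphi(n)$. For $2\le b\le X_k$, only the first $k-1$ blocks contribute to $f(1/b)$, so this number is rational of logarithmic height at most $N=(\log X_k)^2$. With $d=1$ and $\theta=2$, the sum over $E$ is at least $\log X_k!$, while $\log N=2\log\log X_k$. There are continuum many choices, so $f$ can be taken transcendental.
\end{remark}

\end{document}
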